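\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\pgfsucc}{\succeq_{\mathrm{pgf}}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title[Cover time for the frog model: a short proof]{A short proof of the cover time bounds for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the frog model with particle density $\mu$ on the full $d$-ary tree of height $n$. Hoffman, Johnson, and Junge proved that with high probability its cover time is $O(n\log n)$ if $\mu=\Omega(d^2)$ and $\exp(\Omega(\sqrt n))$ if $\mu\le d/100$. We give a short, self-contained proof of both bounds. Our proof of the first needs only $\mu=\Omega(d)$, so the two regimes lie within a constant factor of each other.
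\end{abstract}

\maketitle

\section{Introduction}

In the \emph{frog model} on a rooted graph, one particle, or frog, is awake at the root, and independent $\Poi(\mu)$ numbers of frogs sleep at the other vertices. Awake frogs move as independent simple random walks in discrete time, and the frogs at a vertex wake when it is first visited. The \emph{cover time} is the first time by which every vertex has been visited. Benjamini asked for its order on $\TT_d^n$, the full $d$-ary tree of height $n$.

On the infinite $d$-ary tree, the model passes from transience to recurrence as $\mu$ grows \cite{HJJ_poisson}, and the critical density is of order $d$ \cite{JJ_critical}. On $\TT_d^n$, with $d$ and $\mu$ fixed, Hermon showed that the cover time is $\Omega(n\log n)$ and $\exp(O(\sqrt n))$ with high probability \cite{Hermon}. Hoffman, Johnson, and Junge then proved that the first bound is attained when $\mu$ exceeds a large multiple of $d^2$, and the second when $\mu\le d/100$ \cite{HJJ_cover}. We know of no other proof of their theorem. Its high-density half rests on the strong recurrence theorem of a companion paper \cite{HJJ_shape}, which also requires $\mu=\Omega(d^2)$.

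\subsection*{Result}

We prove the following from elementary facts about random walks and Poisson thinning.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $\Cc$ be the cover time of the frog model on $\TT_d^n$ with density $\mu$.
\begin{enumerate}[(a)]
\item There are an absolute constant $\beta_0$ and constants $C_d$ and $n_0(\mu,d)$ such that if $\mu\ge\beta_0d$ and $n\ge n_0(\mu,d)$, then
\[
\P\Bigl[\Cc\le \frac{C_d\,n\log n}{\mu}\Bigr]\ge 1-d^{-n}.
\]
\item Let $c=1/30$ and $\epsilon\in(0,1]$. If $\mu\le\min(d^{1-\epsilon},d/100)$ and $n\ge(\log d)/(c^2\epsilon)$, then
\[
\P\bigl[\Cc\ge e^{c\sqrt{\epsilon n\log d}}\bigr]\ge 1-e^{-c\sqrt{\epsilon n\log d}}.
\]
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{HJJ_cover} with the hypothesis $\mu>\beta_0d^2$ of part~(a) weakened to $\mu\ge\beta_0d$. It therefore also settles the range $d\ll\mu\ll d^2$, which was left open there. We do not address whether the transition is sharp. The extensions to non-Poisson frog counts given in \cite{HJJ_cover} are contained in Theorems~\ref{thm:upper} and~\ref{thm:lower}.

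\subsection*{Description of proof}

For part~(a), we keep three ideas from \cite{HJJ_cover}. Frogs are relayed along a path, each side branch turning incoming frogs into outgoing ones. A batch of $\ell$ frogs spreads over order $\ell$ independent subtrees, which makes its failure exponentially unlikely. Near the target leaf, a hitting estimate for independent walks finishes the job.

The new point is that the relay proves its own input. Suppose that in lower subtrees, each vertex is reached in linear time with probability $1/2$. A computation of two moments shows that a batch is then very likely to multiply as it crosses a side branch. Relaying batches shows in turn that the linear-time statement holds one level higher. This induction replaces the strong recurrence theorem, along with the nonbacktracking and self-similar models and the time change needed to use it. We also never ask for a steady flow of frogs. Each batch has a single deadline, and the batch sizes are chosen backward from the target.

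For part~(b), we follow \cite{HJJ_cover} in repeatedly doubling the time horizon and in bounding late returns by waking every frog. Their observation that a late frog has only half of the horizon left is again the key. We apply it to a renewal inequality at a single vertex, where it yields a linear contraction from one level to the next. This takes the place of their system of tags and their branching random walk estimates.

\section{Preliminaries}

\subsection*{Notation}

Write $\TT=\TT_d^n$, and let $\varnothing$ be its root. The \emph{height} $h(v)$ of a vertex is its distance from the leaves, and $\TT(v)$ consists of $v$ and its descendants. A \emph{bush} is a set $\TT(z)\setminus\TT(y)$, where $y$ is a child of $z$. If $B$ is such a bush or is $\TT(z)$, we call $z$ its \emph{top}, $h(z)$ its height, and the neighbors of $z$ outside $B$ its \emph{exits}.

Under $\P_x$, let $(X_t)$ be simple random walk from $x$, and let $\sigma$ be its first time outside $B$. For $x\in B$, an exit $z'$, and $r\ge0$, reversing paths gives
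\begin{equation}\label{eq:reverse}
\deg(x)\,\P_x[\sigma=r+1,\ X_\sigma=z']=\P_z[\sigma>r,\ X_r=x].
\end{equation}
We measure the drift toward the leaves by $\phi(v)=2^{h(v)/2}$, which satisfies
\begin{equation}\label{eq:drift}
\E_v\phi(X_1)\le .95\,\phi(v)\ \text{ if $v$ is not a leaf},\qquad \E_v\phi(X_1)=\sqrt2\ \text{ if $v$ is a leaf}.
\end{equation}

\subsection{Modified frog models}

Give each frog in advance the path that it will follow once awake. A vertex $x$ is visited by time $t$ exactly when there is a \emph{chain} of frogs, using at most $t$ steps in total, in which the first is initially awake, each reaches the starting vertex of the next, and the last reaches $x$. Thus adding frogs or waking them earlier can only hasten visits. Also, the time of the first visit to $x$ does not depend on the frogs sleeping at $x$.

For $B$ and $z$ as above, the model $\FM(B,\ell)$ contains only the sleeping frogs of $B$, together with $\ell$ \emph{extra} frogs at $z$. All frogs at $z$ are awake at time $0$, and a frog is frozen when it leaves $B$.

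A \emph{stack} at $z$ is an infinite list of independent walks from $z$, independent of everything else. An awake frog at $z$ \emph{draws} from the stack by abandoning its path and following the first unused walk in the list. If the decisions to draw depend only on the evolution so far, then the law of the frog model is unchanged.

\section{Fast cover time for large $\mu$}\label{sec:upper}

Write $\eta\pgfsucc\Poi(\mu)$ if $\E q^\eta\le e^{-\mu(1-q)}$ for all $q\in[0,1]$.

\begin{thm}\label{thm:upper}
Theorem~\ref{thm:main}(a) holds for any independent sleeping frog counts $(\eta(v))_{v\ne\varnothing}$ with $\eta(v)\pgfsucc\Poi(\mu)$.
\end{thm}

Throughout this section, $\nu=\mu/3$ and $\theta=\nu/(d+1)$. We deduce the theorem from two propositions. The first brings many frogs close to a leaf, and the second takes one of them the rest of the way.

\begin{prop}\label{prop:many}
There are absolute constants $A,b,\beta_0>0$ with the following property. Let $\mu\ge\beta_0d$, and give every vertex, the root included, $\Poi(\mu)$ frogs in addition to the initial frog. Let $v$ have height $J\le n/2-1$, and suppose that $M=d^{J-19}$ satisfies $An\log d\le M\le 2^{n/2}$. Then with probability at least $1-3d^{-3n}$, at least $b\theta M$ distinct frogs visit $v$ by time $4M$.
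\end{prop}

\begin{prop}\label{prop:hit}
Let $1\le J<n$. A random walk started at the height-$J$ ancestor of a leaf $x$ visits $x$ within $16d^J$ steps with probability at least $1/(2J+2)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Begin with the model of Proposition~\ref{prop:many}. Let $J$ be the least integer with $b\theta d^{J-19}\ge12n\log n$. For $n\ge n_0(\mu,d)$, both propositions apply and $J+1\le2\log_dn$. Moreover,
\[
t:=4M+16d^J\le C_d\,n\log n/\mu .
\]
Fix a leaf $x$ with height-$J$ ancestor $v$, and let each frog draw from a stack at $v$ the first time it is awake there. The probability that $x$ is unvisited at time $t$ is at most
\[
3d^{-3n}+\Bigl(1-\frac1{4\log_dn}\Bigr)^{12n\log n}\le4d^{-3n}.
\]
Conditioning on the absence of Poisson frogs at the root gives the usual model, for which the bound becomes $4e^\mu d^{-3n}$. This is at most $d^{-2n}$ for large $n$. By Lemma~\ref{lem:comparison}, the same bound holds for the counts $\eta(v)$. Now sum over the $d^n$ leaves. The visited set is connected and contains the root, so the tree is covered once its leaves are.
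\end{proof}

\subsection{Establishing Proposition~\ref{prop:many}}

In the models $\FM(B,\ell)$ of this subsection, every vertex of $B$ has $\Poi(\nu)$ sleeping frogs. By Poisson thinning, the frogs whose first steps are along different directed edges form independent collections, each of Poisson size with mean at least $\theta$.

\subsubsection{Definition of $I$ and of cascades}

The constant $b$ in the next definition will be fixed in Proposition~\ref{prop:tail}. Put $M_k=\lceil d^{k-20}\rceil$.

\begin{define}
Let $B$ be a bush of height $k$ with a chosen exit $z'$. Build all the models $\FM(B,\ell)$ from the same sleeping frogs, with the extra frogs following the first $\ell$ walks of a single stack. Call $\ell\ge1$ \emph{good} if at least $b\theta\ell$ non-extra frogs reach $z'$ by time $\ell$ in $\FM(B,\ell)$, and \emph{bad} otherwise. Let $I$ be the largest bad $\ell\le M_k$, or $0$ if there is none.
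\end{define}

A \emph{cascade} in a frog model consists of a path $z_0,\ldots,z_m$ and, for each $i<m$, a bush $B_i$ with top $z_i$ and exit $z_{i+1}$. Each $B_i$ is assigned a \emph{population} of the model's frogs, made up of $\Poi(\nu)$ frogs at each of its vertices. The populations must be disjoint and independent. For each $i\le m$ we put a separate stack, stack~$i$, at $z_i$. Frogs draw as follows.
\begin{itemize}
\item Some frogs that begin at $z_i$ and belong to no population may be named \emph{starters}. They draw from stack $i$ as soon as they are awake.
\item If a frog of population $i$ is at $z_{i+1}$ when it first leaves $B_i$, it then draws from stack $i+1$.
\end{itemize}
No frog draws twice. Let $I_i$ be the variable $I$ determined by population $i$, stack $i$, and the exit $z_{i+1}$. Then $I_0,\ldots,I_{m-1}$ are independent. The next lemma holds for every realization of the paths.

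\begin{lemma}\label{lem:cascade}
Assume $b\theta\ge2$. Given integers $K_j\ge I_j$, put
\[
\ell_i=1+\max_{i\le j<m}\lfloor 2^{i-j}K_j\rfloor,
\]
and suppose that $\ell_i\le M_{h(z_i)}$ for all $i<m$. If for some $q<m$ at least $\ell_q$ frogs draw from stack $q$ by time $t$, then at least $b\theta\ell_{m-1}$ distinct frogs visit $z_m$ by time $t+m+2\sum_jK_j$.
\end{lemma}

\begin{proof}
Since $I_i<\ell_i\le M_{h(z_i)}$, the value $\ell_i$ is good for $B_i$. Suppose that $\ell_i$ frogs have drawn from stack $i$ by time $s$. Every chain of $\FM(B_i,\ell_i)$ is then present in the full model, delayed by at most $s$. Hence at least $b\theta\ell_i$ frogs draw from stack $i+1$ by time $s+\ell_i$. As $\lfloor2y\rfloor\le2\lfloor y\rfloor+1$, we have $\ell_{i+1}\le2\ell_i\le b\theta\ell_i$, so we can iterate. Bounding each maximum by a sum, we find that the total time used is at most
\begin{equation}\label{eq:sum}
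\sum_i\ell_i\le m+2\sum_jK_j.\qedhere
\end{equation}
\end{proof}

\subsubsection{Exponential moment bound for $I$}

The main estimate is the following.

\begin{prop}\label{prop:tail}
There are absolute constants $\gamma,b>0$ and $\theta_0\ge2/b$ such that if $\theta\ge\theta_0$, then $\E e^{\gamma I}\le1+\gamma/50$ for every bush and exit.
\end{prop}

Say that height $k$ is \emph{fast} if, for $h(w)=k$ and each $x\in\TT(w)$, the model $\FM(\TT(w),1)$ visits $x$ by time $2\dist(w,x)$ with probability at least $1/2$. The proof alternates between two implications. Small values of $\E I$ make a height fast (Lemma~\ref{lem:fast}), and fast heights make large batches likely to be good one level higher (Lemma~\ref{lem:batch}).

\begin{lemma}\label{lem:fast}
If $b\theta\ge2$, and $\E I\le1/50$ for all bushes of height at most $k$ and all exits, then height $k$ is fast.
\end{lemma}

\begin{proof}
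Let $w=z_0,\ldots,z_m=x$ be the path down from $w$, where we may assume $m\ge1$. Use the cascade with the disjoint bushes $B_i=\TT(z_i)\setminus\TT(z_{i+1})$, with the extra frog as the only starter. By Markov's inequality, the three events
\[
\{I_j\ge M_{h(z_j)}\text{ for some }j\},\qquad \{I_j\ge2^j\text{ for some }j\},\qquad \Bigl\{2\sum_jI_j>m\Bigr\}
\]
have probabilities at most $21/50$, $2/50$, and $2/50$. For the first, we used $\sum_{k\ge1}1/M_k\le21$. If none of them occurs, take $K_j=I_j$. Then $\ell_0=1$, and $\ell_i\le M_{h(z_i)}$ because heights decrease along the path. By Lemma~\ref{lem:cascade}, the vertex $x$ is visited by time $2m$.
\end{proof}

The second implication uses one random walk estimate twice: forward in time for the incoming frogs, and backward for the outgoing ones.

\begin{lemma}\label{lem:walk}
Let $B$ be a bush with top $z$ and height $k$. If $1000\le\ell\le d^{k-20}$ and $\ell/8\le r\le\ell$, then
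\[
\P_z[\sigma>r,\ \dist(z,X_r)>\log_d\ell]\ge1/12.
\]
\end{lemma}

\begin{proof}
The first step stays in $B$ with probability at least $1/3$. Condition on such a step. Until the walk returns to $z$, the process $d^{h(X_t)}-dt$ is a supermartingale. A return by time $\ell$ therefore has probability at most $(d^{k-1}+d\ell)/d^k<.6$. By \eqref{eq:drift}, the conditional mean of $\phi(X_r)$ is at most $.95^r2^{k/2}+30$. So $h(X_r)\ge k-\log_d\ell$ with probability at most
\[
.95^{\ell/8}\sqrt\ell+30\cdot2^{-10}<.1.
\]
With conditional probability at least $1/4$, neither event occurs.
\end{proof}

\begin{lemma}\label{lem:batch}
Let $c_0=10^{-7}$ and $\theta\ge1$, and suppose that all heights below $k$ are fast. Let $B$ be a bush of height $k$ with top $z$ and exit $z'$, and let $1000\le\ell\le d^{k-20}$. With probability at least $1-2e^{-c_0\ell}$, at least $c_0\theta\ell$ non-extra frogs reach $z'$ by time $\ell$ in $\FM(B,\ell)$.
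\end{lemma}

\begin{proof}
Let $S_j$ be the set of vertices of $B$ at distance $j$ from $z$, and let $L=\lfloor\log_d\ell\rfloor$. Then $|S_L|\le\ell$ and $|S_{L+1}|\ge\ell/2$.

Reveal the paths of the extra frogs one at a time. By Lemma~\ref{lem:walk}, each reaches $S_L$ by time $\ell/4$, before leaving $B$, with probability at least $1/12$. By symmetry, it first does so at a uniform vertex. While fewer than half of the vertices of $S_L$ have been found, each frog thus finds a new one with probability at least $1/24$. The number found therefore dominates $\min(|S_L|/2,\Bin(\ell,1/24))$. By Lemma~\ref{lem:concentration}, it is at least $|S_L|/48$ except with probability $e^{-\ell/192}$. Condition on paths for which this holds, and let $W\subseteq S_{L+1}$ consist of the children in $B$ of the vertices found. Then
\[
|W|\ge|S_{L+1}|/48\ge\ell/96.
\]

Call a sleeping frog \emph{useful} if its own path first leaves $B$ through $z'$ and does so within $\ell/4$ steps. For $w\in S_{L+1}$, the number of useful frogs in $\TT(w)$ is Poisson, with a mean $\lambda$ that does not depend on $w$. Since $\nu\ge\theta\deg(x)$ for all $x$, identity \eqref{eq:reverse} and Lemma~\ref{lem:walk} give
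\[
|S_{L+1}|\,\lambda\ge\theta\sum_{r\le\ell/4-1}\P_z[\sigma>r,\ \dist(z,X_r)>L]\ge\frac{\theta(\ell/8-2)}{12}\ge\frac{\theta\ell}{100}.
\]
Hence $|W|\lambda\ge\theta\ell/4800$.

For $w\in W$, define $Y_w$ as follows. If no frog sleeping at the parent of $w$ takes its first step to $w$, set $Y_w=0$. Otherwise, use the rest of the first such frog's path for the extra frog of $\FM(\TT(w),1)$. Let $Y_w$ count the useful frogs of $\TT(w)$ whose starting vertex $x$ is visited in this model by time $2\dist(w,x)$. A useful frog has $\dist(w,x)\le\ell/4-2$. So in $\FM(B,\ell)$, every frog counted by $Y_w$ reaches $z'$ by time
\[
\ell/4+1+2(\ell/4-2)+\ell/4\le\ell.
\]

The $Y_w$ are independent by Poisson thinning, and $\E Y_w^2\le\lambda+\lambda^2$. The first visit to $x$ is independent of the frogs sleeping at $x$, and the height of $w$ is fast. Summing over $x$ gives $\E Y_w\ge(1-e^{-\theta})\lambda/2\ge\lambda/4$. By Lemma~\ref{lem:concentration},
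\[
\P\Bigl[\sum_{w\in W}Y_w\le\frac{|W|\lambda}8\Bigr]\le\exp\Bigl(-\frac{|W|\lambda}{128(1+\lambda)}\Bigr)\le\exp\Bigl(-\frac{\min(|W|,|W|\lambda)}{256}\Bigr)\le e^{-c_0\ell}.
\]
Since $|W|\lambda/8\ge c_0\theta\ell$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\gamma=c_0/2$. Choose an integer $\ell_*\ge1000$, then set $b=\min(c_0,1/(2\ell_*))$, and then choose $\theta_0\ge2/b$, so that
\[
\sum_{\ell\ge\ell_*}2e^{-\gamma\ell}\le\frac\gamma{100}\qquad\text{and}\qquad \ell_*e^{\gamma\ell_*-\theta_0/8}\le\frac\gamma{100}.
\]
Consider a bush of height $k\ge1$, and assume the result for all lower bushes. These have $\E I\le1/50$, since $e^y\ge1+y$. By Lemma~\ref{lem:fast}, all heights below $k$ are fast. (For $k=1$ this assumes nothing, as height $0$ is trivially fast.)

If $\ell_*\le\ell\le M_k$, Lemma~\ref{lem:batch} gives $\P[\ell\text{ is bad}]\le2e^{-2\gamma\ell}$. If $\ell<\ell_*$, then $\ell$ is good whenever at least $\theta/2$ of the frogs sleeping at the top step straight to the exit. In this case $\P[\ell\text{ is bad}]\le e^{-\theta/8}$ by Lemma~\ref{lem:concentration}. Therefore
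\[
\E e^{\gamma I}\le1+\sum_{\ell=1}^{M_k}e^{\gamma\ell}\,\P[\ell\text{ is bad}]\le1+\frac\gamma{50}.\qedhere
\]
\end{proof}

\subsubsection{Final steps toward Proposition~\ref{prop:many}}

We now run one cascade, which climbs the trail of the initial frog and then descends to $v$. The pigeonhole principle supplies a place to start it.

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Take $\gamma,b,\theta_0$ from Proposition~\ref{prop:tail}. Set $A=100+6/\gamma$ and $\beta_0=5\max(\theta_0,4A)$, so that $\theta\ge\theta_0$ and $\nu\ge4Ad$.

By \eqref{eq:drift}, the initial frog reaches a leaf by time $M$ except with probability $.95^M2^{n/2}\le d^{-3n}$. Condition on its entire path, and assume that it does. Let $z_0$ be the ancestor at height $J+1$ of the first leaf it reaches. Let $z_0,\ldots,z_m$ go up to $z_p=\varnothing$ and then down to $z_m=v$. Then $p\ge n/2$, $m-p\ge n/2$, and $m\le2n$. All of $z_0,\ldots,z_p$ are visited by time $M$.

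Split the Poisson frogs into three independent classes of density $\nu$. For $i<p$, let $B_i=\TT(z_i)\setminus\TT(z_{i-1})$, where $z_{-1}$ is any child of $z_0$, and take its population from the first class. For $p\le i<m$, let $B_i=\TT(z_i)\setminus\TT(z_{i+1})$, and take its population from the second class. The starters for stack $i<p$ are the frogs of the third class at $z_i$.

By independence and Proposition~\ref{prop:tail},
\[
\P\Bigl[\sum_jI_j\ge n+3\gamma^{-1}n\log d\Bigr]\le e^{-\gamma n}d^{-3n}(1+\gamma/50)^{2n}\le d^{-3n}.
\]
The total number $N$ of starters is Poisson with mean at least $2Adn$, so $\P[N\le Adn]\le e^{-Adn/4}\le d^{-3n}$. Outside these two events,
\begin{equation}\label{eq:pigeonhole}
m+2\sum_jI_j\le An\log d\le\min(M,N).
\end{equation}

Assume \eqref{eq:pigeonhole}. In Lemma~\ref{lem:cascade}, take $K_{m-1}=M-1\ge I_{m-1}$, and $K_j=I_j$ for the other $j$. Then $\ell_{m-1}=M$, and $\ell_i\le M\le M_{h(z_i)}$ for all $i<m$. Since $M\le2^{n/2}\le2^{m-p}$, the term involving $K_{m-1}$ in the definition of $\ell_i$ vanishes for $i<p$. As in \eqref{eq:sum}, it follows that
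\[
\sum_{i<p}\ell_i\le m+2\sum_jI_j\le N.
\]
So for some $q<p$ there are at least $\ell_q$ starters at $z_q$, and they draw by time $M$. By Lemma~\ref{lem:cascade}, at least $b\theta M$ distinct frogs visit $v$ by time $M+(m+2\sum_jI_j)+2M\le4M$.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:hit}}

This is the hitting estimate of \cite[Section~3.2]{HJJ_cover}. We use the same conditioning and shorten the computation.

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Let $v_i$ be the ancestor of $x=v_0$ at height $i$. Let $\tau$ be the hitting time of $\{v_0,v_{J+1}\}$, and let $E=\{X_\tau=v_0\}$. For $1\le i\le J$, the degrees in $\TT(v_i)\setminus\TT(v_{i-1})$ sum to $2d^i$. By gambler's ruin, each $y$ in this bush has $\P_y[E]=(J+1-i)/(J+1)$.

Let $G(y,y')$ be the expected number of visits to $y'$ before $\tau$, starting from $y$. Each visit to $v_J$ is followed by a step to $v_{J+1}$ with probability $1/\deg(v_J)$, so $G(y,v_J)\le\deg(v_J)$. By reversibility, $G(v_J,y)\le\deg(y)$. Hence
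\[
\E_{v_J}[\tau\mid E]=\sum_yG(v_J,y)\frac{\P_y[E]}{\P_{v_J}[E]}\le\sum_{i=1}^J2d^i(J+1-i)\le8d^J.
\]
Now apply Markov's inequality and multiply by $\P_{v_J}[E]=1/(J+1)$.
\end{proof}

\section{Slow cover time for small $\mu$}\label{sec:lower}

In this section, the counts $(\eta(v))_{v\ne\varnothing}$ are arbitrary independent random variables with $\E\eta(v)\le\mu\le d/100$.

\begin{thm}\label{thm:lower}
Let $c$, $\epsilon$, $\mu$, and $n$ be as in Theorem~\ref{thm:main}(b), and put $u=c\sqrt{\epsilon n\log d}$. Then
\[
\P[\Cc\le e^u]\le2d^{-\epsilon n/40}\le e^{-u}.
\]
\end{thm}

Two constants govern the argument:
\[
\alpha=\frac{3(1+\mu)}{d+3}<\frac58,\qquad \rho=\frac{3d}{d+3}\,\alpha=\frac{9d(1+\mu)}{(d+3)^2}\le\frac34+\frac9{100}=.84.
\]
Note that $\alpha\le\rho$.

\begin{prop}\label{prop:leaves}
Let $j,H\ge1$ be integers with $\rho^H(1+\mu2^j)\le1/24$ and $jH+2\le n$. The expected fraction of leaves visited by time $2^j$ is at most $2\rho^{\,n-jH-2}$.
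\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\rho\le9(1+\mu)/d\le18d^{-\epsilon}$, and so $\rho^{20}\le.84^{19}\cdot18d^{-\epsilon}\le d^{-\epsilon}$. The hypothesis on $n$ says that $u\ge\log d$. Take
\[
j=\Bigl\lceil\frac u{\log2}\Bigr\rceil\le3u,\qquad H=\Bigl\lceil\frac{100u}{\epsilon\log d}\Bigr\rceil\le\frac{101u}{\epsilon\log d}.
\]
Then $24(1+\mu2^j)\le24+e^{2u}\le e^{5u}\le\rho^{-H}$. Also, $jH+2\le303c^2n+2\le n/2$, because $n>600$. By Proposition~\ref{prop:leaves} and Markov's inequality,
\[
\P[\Cc\le e^u]\le2\rho^{n/2}\le2d^{-\epsilon n/40}=2e^{-22.5u^2}\le e^{-u}.\qedhere
\]
\end{proof}

\subsection{Renewal and all-awake bounds}

For $v\ne\varnothing$, let $a_v(t)$ be the expected number of frogs that leave $\TT(v)$ by time $t$ in $\FM(\TT(v),1)$. Let $f_v(t)$ be the expected number of leaves visited by time $t$ in this model. For $0\le k<n$, let $a_k(t)$ and $f_k(t)$ be the maxima of these quantities over vertices of height $k$.

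Summing \eqref{eq:reverse} over $x\in\TT(v)$ and $r<t$ gives $\sum_x\P_x[\sigma\le t]\le t$. By waking all frogs at time $0$, we obtain
\begin{equation}\label{eq:awake}
a_k(t)\le1+\mu t.
\end{equation}

\begin{lemma}\label{lem:renewal}
If $v$ has height $k$ with $1\le k<n$, then
\begin{align}
(d+1)a_v(t)&\le1+\mu+d\sum_{r=1}^t\bigl(a_v(r)-a_v(r-1)\bigr)a_{k-1}(t-r),\label{eq:renewal}\\
f_v(t)&\le d\,a_v(t)f_{k-1}(t).\label{eq:leaves}
\end{align}
If $a_{n-1}(t)\le2/3$, then the expected number of leaves visited by time $t$ in the frog model on $\TT$ is at most $3f_{n-1}(t)$.
\end{lemma}

\begin{proof}
In $\FM(\TT(v),1)$, let every step from $v$ to a child found a new \emph{family}, whose first member is the frog taking the step. A newly woken frog joins the family of the frog that wakes it, with ties broken by a fixed rule. A frog leaves its family on reaching $v$.

Suppose that a family is founded by an arrival at $w$ at time $r$. Condition on this step and on the history through time $r-1$. The frogs at unvisited vertices still have their original law. For comparison, restock each previously visited vertex of $\TT(w)$ with an independent copy of its frogs. Together with the founder, this gives a copy of $\FM(\TT(w),1)$, and the copy contains every chain of wakings within the family. So in conditional expectation, by time $t$ the family sends at most $a_{k-1}(t-r)$ frogs to $v$ and visits at most $f_{k-1}(t)$ leaves.

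A frog at $v$ is equally likely to step to each of the $d+1$ neighbors. The expected number of families founded at time $r$ is thus $d(a_v(r)-a_v(r-1))$, and the expected number of steps out of $v$ by time $t$ is $(d+1)a_v(t)$. Each such step is either the first step of a frog starting at $v$ or follows the arrival of a family member. This proves \eqref{eq:renewal}. Every visited leaf is visited by a family, which proves \eqref{eq:leaves}.

Define families at the root of $\TT$ in the same way. The expected number $R$ founded by time $t$ is finite, and it satisfies $R\le1+Ra_{n-1}(t)$. If $a_{n-1}(t)\le2/3$, then $R\le3$, and the last claim follows.
\end{proof}

\subsection{Doubling the time horizon}

\begin{proof}[Proof of Proposition~\ref{prop:leaves}]
If $a_{k-1}(s)\le2/3$ and $h(v)=k$, then \eqref{eq:renewal} gives $(d+1)a_v(s)\le1+\mu+\frac23d\,a_v(s)$. Thus
\begin{equation}\label{eq:stable}
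a_{k-1}(s)\le2/3\quad\Longrightarrow\quad a_k(s)\le\alpha.
\end{equation}

Suppose that $a_k(s)\le2/3$ for all $k\ge K$, and that $2s\le2^j$. We claim that $a_k(2s)\le2/3$ for all $k\ge K+H$. Let $\delta_k=\max(a_k(2s)-5/8,\,0)$. Take $v$ of height $k>K$, and apply \eqref{eq:renewal} with $t=2s$. The factor $a_{k-1}(2s-r)$ is at most $2/3$ when $r>s$, and at most $2/3+\delta_{k-1}$ when $r\le s$. Therefore
\[
(d+1)a_v(2s)\le1+\mu+\tfrac23d\,a_v(2s)+d\,a_v(s)\,\delta_{k-1}.
\]
By \eqref{eq:stable}, this gives $a_v(2s)\le\alpha+\rho\delta_{k-1}$, and so
\[
\delta_k\le\rho\,\delta_{k-1}.
\]
For $k\ge K+H$, it follows from \eqref{eq:awake} that $\delta_k\le\rho^H(1+\mu2^j)\le1/24$. Since $5/8+1/24=2/3$, the claim holds.

For $k\ge1$, we have $a_k(1)\le(1+\mu)/(d+1)\le2/3$. After $j$ doublings, $a_k(2^j)\le2/3$ for $k\ge jH+1$. By \eqref{eq:stable} and \eqref{eq:leaves}, $f_k(2^j)\le d\rho f_{k-1}(2^j)$ for $k\ge jH+2$. Starting from the trivial bound $f_{jH+1}(2^j)\le d^{jH+1}$, we get
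\[
f_{n-1}(2^j)\le d^{n-1}\rho^{\,n-jH-2}.
\]
The last assertion of Lemma~\ref{lem:renewal} finishes the proof, as $3/d\le2$.
\end{proof}

\appendix

\section{Stochastic comparison}

The following special case of a theorem of Johnson and Junge \cite{JJ_order} is needed only for non-Poisson counts.

\begin{lemma}\label{lem:comparison}
For independent counts $\eta(v)\pgfsucc\Poi(\mu)$, the probability that a given vertex $x$ is unvisited at time $t$ is at most its value for $\Poi(\mu)$ counts.
\end{lemma}

\begin{proof}
Fix $v\ne\varnothing$, and condition on all frogs that do not start at $v$. If these suffice to reach $x$ by time $t$, then $\eta(v)$ is irrelevant. Otherwise, let $q$ be the conditional probability that adding one frog at $v$ still does not suffice. A shortest chain uses at most one frog from $v$, so $x$ is unvisited with conditional probability $\E q^{\eta(v)}\le e^{-\mu(1-q)}$. Now replace the counts by Poisson ones, one vertex at a time.
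\end{proof}

\section{A concentration inequality}

The next bound is a case of Maurer's inequality \cite{Maurer}.

\begin{lemma}\label{lem:concentration}
Let $Y_1,\ldots,Y_N$ be independent and nonnegative, with $\sum_i\E Y_i\ge m>0$ and $\sum_i\E Y_i^2\le V$. Then
\[
\P\Bigl[\sum_iY_i\le m/2\Bigr]\le e^{-m^2/(8V)}.
\]
In particular, a binomial or Poisson variable with mean at least $m$ is at most $m/2$ with probability at most $e^{-m/8}$.
\end{lemma}

\begin{proof}
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we have $\E e^{-s\sum Y_i}\le e^{-sm+s^2V/2}$ for $s>0$. Apply Markov's inequality with $s=m/(2V)$. For indicators, $m$ and $V$ can both be taken equal to the mean of the sum. The Poisson case is a limit of binomial ones.
\end{proof}

\end{document}
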